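\documentclass[11pt,a4paper,abstract=on]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,bbm,mathtools,enumitem}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\setlist{partopsep=0pt,topsep=0pt,itemsep=0pt}
\setenumerate[1]{label={(\roman*)}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}{Assumption}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
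\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{A short proof of the uniform reduction principle for serial tail
dependence estimators under long memory and heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the uniform multivariate reduction principle of
Scheffel, Oesting and Stupfler for heavy-tailed long memory linear time series.
Conditioning on the past of each sliding window splits the remainder into a
martingale part with bounded increments and a smooth part. The smooth part is
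Lipschitz in $L^r$ as a function of the logarithm of the threshold, so that
uniformity follows from the triangle inequality and no chaining is needed. The
argument works under the original assumptions and gives a stronger conclusion.
For every admissible memory parameter $d$ and tail index $\nu$, the remainder is
of order at most $n^{1/(\alpha(1-d))+\delta}$, where $\alpha=\min\{2,\nu\}$ and
$\delta>0$ is arbitrary. This allows faster growing thresholds when
$\alpha(1-d)(1-2d)<1$. We also recover the pointwise moment bound and the central
limit theorems for empirical extremograms with deterministic and random thresholds.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Serial dependence among the large values of a stationary time series $(X_t)$ is
commonly summarized by the extremogram of Davis and Mikosch~\cite{DM09}. In terms
of the sliding windows $\bX_t=[X_t,\ldots,X_{t+T-1}]^\top$, its values are limits
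of the form
\begin{align*}
  \lim_{u\to\infty}\frac{\PP[\bX_0\in u\cdot A]}{\PP[X_0>u]}\,,
  \qquad A\subset\RR^T\ \text{bounded away from}\ 0\,.
\end{align*}
For instance, $A=\{x_0>1,\ x_{T-1}>1\}$ gives the tail dependence coefficient at
lag $T-1$. Such a limit is estimated by counting the windows that fall into
$u\cdot A$, where $u$ is either a deterministic threshold $u_n\to\infty$ or an
upper order statistic $X_{n-k:n}$ of the sample. In the second case the counts
have to be understood uniformly in the threshold.

The asymptotic theory in~\cite{DM09} relies on mixing. Under long memory one
looks instead for a reduction principle, which states that the centered count is
close to a linear function of $\sum_t\bX_t$. Uniform results of this kind go back
to Dehling and Taqqu~\cite{DT89} for Gaussian sequences, to Ho and
Hsing~\cite{HH96} for linear processes, and to Koul and Surgailis~\cite{KS01} for
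linear processes with infinite variance. Scheffel, Oesting and Stupfler treated
growing thresholds, first for $T=1$ in~\cite{SOS25} and then for sliding windows
in~\cite{SOS26}. The main theorem of the latter work is a uniform multivariate
reduction principle \cite[Theorem~3.4]{SOS26}, from which central limit theorems
for extremograms with random thresholds follow. Its proof, the only one we know
of, takes up Sections~A--F of the supplement to~\cite{SOS26} and uses several
lemmas from~\cite{SOS25}.

In this work we prove that theorem, in a stronger form, by a much shorter
argument. Three observations are responsible for this.
\begin{enumerate}
  \item It is enough to smooth the indicator once, with the $T$ innovations
  inside the window. The dimension, the shape of the set and the threshold then
  enter only through a single number $m(B)\le 1$ attached to the set $B$. For a
  shell $B=(u\cdot A)\setminus(v\cdot A)$, comparison with the scale invariant
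  measure $\mathrm{d}x/|x|$ gives $m(B)\lesssim\log(v/u)$. This takes the place of
  the separable product bounds and the analysis of gradient differences in
  \cite[Sections~B--D]{SOS26}.
  \item A Taylor expansion of the smooth part leaves two martingale difference
  arrays. We estimate them in two different $L^p$ spaces and sum them by Young's
  inequality. No optimization over exponents is needed, and the rate improves.
  \item The $L^r$ norm of the smooth part is linear in $m(B)$. Its increments over
  a grid of thresholds can therefore simply be added up, which replaces the
  chaining in \cite[Section~F]{SOS26}.
\end{enumerate}

Several ingredients are borrowed. Expanding martingale projections by Taylor's
formula is the method of Ho and Hsing~\cite{HH96,HH97}; its combination with the
von Bahr--Esseen inequality is used in~\cite{KS01,SOS25,SOS26}, and a related
Fourier approach is in~\cite{LXX23}. The split of an empirical process into a
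martingale part and a smooth part is used systematically by Wu~\cite{Wu03,Wu08},
and observation~(iii) is a discrete counterpart of bounding the smooth part
through its derivative, as done there. The triangular representation of a window
is taken from~\cite{SOS26}. The index $\alpha(1-d)$ in our rate is known from
univariate stable limit theorems, see Surgailis~\cite{Sur02} and the second order
reduction principle of Koul and Surgailis~\cite{KS17}. No result of these papers
is used in our proof of the reduction principles, which needs only classical
martingale and convolution inequalities.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:reduction} contains the
pointwise and the uniform reduction principle, the latter being
Theorem~\ref{thm:main}, and Section~\ref{sec:clt} states the resulting central
limit theorems. The reduction principles are proved in
Appendices~\ref{app:multi}--\ref{app:main}, and the central limit theorems in
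Appendix~\ref{app:clt}.

\section{Model and main assumptions}
\label{sec:model}

\subsection{Notation}

The window length $T\ge1$ is fixed, and $N:=n-T+1$. Vectors
$\bx=[x_\ell]_\ell\in\RR^T$ are indexed by $\ell\in\{0,\ldots,T-1\}$, their
Euclidean norm is $|\bx|$, and $\mathbf 1_T$ is the vector of ones. We abbreviate
$u\cdot A=\{u\bx\mid\bx\in A\}$ to $uA$, with $\infty A:=\emptyset$. The norm of
$L^p(\PP)$ is $\norm{\cdot}_p$, and $\EE^*$ is outer expectation. The density of a
random variable or vector $Z$ is $f_Z$, always taken in its continuous version.
The constants hidden in $\lesssim$ may depend on the model, on $T$, on fixed
exponents, and on the numbers $\underline s,\overline s$ below. They never depend
on $n$, on time indices, on sets or on thresholds.

\subsection{Assumptions on the model}

We consider $X_t=\sum_{j\ge0}a_j\varepsilon_{t-j}$, $t\in\ZZ$, where $a_0=1$ and
the $\varepsilon_t$ are independent copies of a random variable $\varepsilon$. We
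put $\cF_j:=\sigma(\varepsilon_i\mid i\le j)$. The following three assumptions are
those of~\cite{SOS26}.

\begin{assumption}[Innovations]
\label{asu:f}
The law of $\varepsilon$ is symmetric, and $x^\nu\PP[|\varepsilon|>x]$ has a limit
in $(0,\infty)$ as $x\to\infty$, for some $\nu\in(1,\infty)\setminus\{2\}$. With
$\alpha:=2\land\nu$, the density $f_\varepsilon$ is continuously differentiable and
\begin{align*}
  f_\varepsilon(z)+|f'_\varepsilon(z)|\ \lesssim\ (1+|z|)^{-\alpha}\,,\qquad
  |f'_\varepsilon(z+h)-f'_\varepsilon(z)|\ \lesssim\ |h|\,(1+|z|)^{-\alpha}
\end{align*}
for all $z\in\RR$ and $|h|<1$.
\end{assumption}

\begin{assumption}[Coefficients]
\label{asu:coef}
There are $c_a\neq0$ and $d\in(0,1-1/\alpha)$ with $a_j\sim c_aj^{d-1}$ as
$j\to\infty$.
\end{assumption}

\begin{assumption}[Marginal density]
\label{asu:rv}
For every $s>0$, $f_{X_0}(su)/f_{X_0}(u)\to s^{-1-\nu}$ as $u\to\infty$.
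\end{assumption}

In particular, $\varepsilon$ is centered and belongs to $L^q(\PP)$ for all
$q<\alpha$. We set
\begin{align*}
  \beta\ :=\ 1-d\,,\qquad \kappa\ :=\ \frac1{\alpha\beta}\,,\qquad
  v_n\ :=\ n^{d+1/\alpha}\,,
\end{align*}
and note that $1/2<\beta<1$ and $1<\alpha\beta<\alpha\le2$. The thresholds will be
required to satisfy
\begin{align}
\label{eq:threshold}
  u_n\to\infty\qquad\text{and}\qquad
  u_n\ =\ o\big(n^{(d+1/\alpha-\kappa-\delta)/(\nu+1)}\big)
  \quad\text{for some}\ \delta>0\,.
\end{align}
Such sequences exist because $d+1/\alpha-\kappa=d(1-\kappa)>0$. By
Remark~\ref{rem:compare}, they include all the sequences admitted in~\cite{SOS26}.

\subsection{Assumptions on the subordination mechanism}

For a Borel set $B\subset\RR^T$, the object of interest is the remainder
\begin{align*}
  \cS_n(B)\ :=\ \sum_{t=1}^{N}
  \Big(\ind\{\bX_t\in B\}-\PP[\bX_0\in B]-\bg(B)^\top\bX_t\Big)\,,\qquad
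  \bg(B)\ :=\ \nabla_{\by}\PP[\bX_0+\by\in B]\Big|_{\by=\mathbf 0}\,.
\end{align*}
The gradient exists by Lemma~\ref{lem:smooth}. The quantity called
$\cS_n(s_1,s_2,A)$ in~\cite{SOS26} is our $\cS_n(u_ns_1A\setminus u_ns_2A)$. Our
pointwise bounds hold for all Borel sets. For the uniform bound we use the class of
\cite[Definition~2.4]{SOS26}.

\begin{definition}[The class $\cC_T$]
\label{def:class}
A nonempty Borel set $A\subset\RR^T$ that is bounded away from $0$ belongs to
$\cC_T$ if there are $\mathfrak a_0,\ldots,\mathfrak a_{T-1}>0$ such that, whenever
$0<u<v<\infty$,
\begin{align*}
  vA\ \subset\ uA\qquad\text{and}\qquad
  uA\setminus vA\ \subset\ \bigcup_{\ell=0}^{T-1}
  \{\mathfrak a_\ell u\le|x_\ell|\le\mathfrak a_\ell v\}\,.
\end{align*}
\end{definition}

\section{Multivariate reduction principle}
\label{sec:reduction}

\subsection{A pointwise reduction principle for all Borel sets}

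We begin with the decomposition on which the argument rests. Separating the
innovations inside a window from the earlier ones gives $\bX_t=\bV_t+\bY_t$, where
\begin{align*}
  \bV_t\ :=\ \bA\,[\varepsilon_{t+\ell}]_\ell\,,\qquad
  \bY_t\ :=\ \sum_{k=1}^\infty\ba_k\varepsilon_{t-k}\,,\qquad
  \ba_k\ :=\ [a_{k+\ell}]_\ell\,,
\end{align*}
and $\bA$ is the lower triangular $T\times T$ matrix with entries $a_{\ell-i}$,
$i\le\ell$. Note that $\det\bA=1$ and $|\ba_k|\lesssim k^{-\beta}$. The vector
$\bY_t$ is $\cF_{t-1}$-measurable and $\bV_t$ is independent of $\cF_{t-1}$, so that
\begin{align*}
  \PP[\bX_t\in B\mid\cF_{t-1}]\ =\ \phi_B(\bY_t)\,,\qquad\text{where}\qquad
  \phi_B(\by)\ :=\ \PP[\bV_0+\by\in B]\,.
\end{align*}
Accordingly, $\cS_n=\cM_n+\cQ_n$, with the martingale part and the smooth part
\begin{align*}
  \cM_n(B)\ &:=\ \sum_{t=1}^N\big(\ind\{\bX_t\in B\}-\phi_B(\bY_t)\big)\,,\\
  \cQ_n(B)\ &:=\ \sum_{t=1}^N
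  \big(\phi_B(\bY_t)-\PP[\bX_0\in B]-\bg(B)^\top\bX_t\big)\,.
\end{align*}
All three are finitely additive in $B$. To measure the size of $B$, we replace the
density of the innovations by its envelope from Assumption~\ref{asu:f}.

\begin{definition}[Size of a set]
Let $\eta_0,\ldots,\eta_{T-1}$ be independent with density
$f_\eta(z)=\frac{\alpha-1}{2}(1+|z|)^{-\alpha}$, and let
$\bW:=\bA[\eta_\ell]_\ell$. For a Borel set $B\subset\RR^T$ we put
\begin{align*}
  m(B)\ :=\ \sup_{\by\in\RR^T}\frac{\PP[\bW+\by\in B]}{1+|\by|}\ \in\ [0,1]\,.
\end{align*}
\end{definition}

The function $m$ is monotone, and Lemma~\ref{lem:shell} shows that
\begin{align}
\label{eq:shell}
  m(uA\setminus vA)\ \lesssim\ \log(v/u)
  \qquad\text{for}\ A\in\cC_T\ \text{and}\ 0<u<v<\infty\,.
\end{align}
The next result, proved in Appendix~\ref{app:parts}, is the main estimate.

\begin{proposition}[Moment bounds for the two parts]
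\label{prop:parts}
Suppose that $1<\rho<\alpha\beta$, $\rho\le r<\alpha$ and $2\le p<\infty$. Under
Assumptions~\ref{asu:f} and~\ref{asu:coef}, every Borel set $B\subset\RR^T$ satisfies
\begin{enumerate}
  \item $\EE|\cM_n(B)|^r\lesssim m(B)\,n$ and $\norm{\cM_n(B)}_p\lesssim n^{1/2}$,
  \item $\norm{\cQ_n(B)}_r\lesssim m(B)\,n^{1-(\rho-1)/r}$.
\end{enumerate}
\end{proposition}

As $m(B)^r\le m(B)$ and $r\ge\rho$, adding the two parts gives the pointwise
reduction principle.

\begin{theorem}[Pointwise reduction principle]
\label{thm:pointwise}
In the setting of Proposition~\ref{prop:parts},
\begin{align*}
  \EE|\cS_n(B)|^r\ \lesssim\ m(B)\,n^{1+r-\rho}\,.
\end{align*}
In particular, $\norm{\cS_n(B)}_\rho\lesssim n^{1/\rho}$ for every
$\rho\in(1,\alpha\beta)$.
\end{theorem}

\begin{remark}[Comparison with the exponents of~\cite{SOS26}]
\label{rem:compare}
The exponents $r_0$ and $\kappa_0$, defined by cases in \cite[Theorem~3.2]{SOS26},
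can be written as
\begin{align*}
  r_0\ =\ \alpha\beta\lor\frac{\alpha+1/\beta}{2}\ \in\ [\alpha\beta,\alpha)\,,
  \qquad \kappa_0\ =\ 1-\frac{\alpha\beta-1}{r_0}\,.
\end{align*}
Given $\delta>0$, take $r=r_0$ and $\rho\ge\alpha\beta-r_0\delta/2$ in
Theorem~\ref{thm:pointwise}. This yields
\begin{align*}
  \EE|\cS_n(u_ns_1A\setminus u_ns_2A)|^{r_0}\ \lesssim\
  ((s_2-s_1)\land1)\,n^{r_0(\kappa_0+\delta/2)}\,,
  \qquad 0<\underline s<s_1<s_2\,,
\end{align*}
both for Borel sets $A$ and $s_2=\infty$, by $m\le1$, and for $A\in\cC_T$ and
$s_2<\infty$, by~\eqref{eq:shell} and $\log(s_2/s_1)\le(s_2-s_1)/\underline s$.
This is the full statement of \cite[Theorem~3.2]{SOS26}.

The threshold condition of~\cite{SOS26} is~\eqref{eq:threshold} with $\kappa_0$ in
place of $\kappa$. Since $r_0\ge\alpha\beta$, we have $\kappa_0\ge\kappa$, so that
condition implies~\eqref{eq:threshold}. The inequality is strict exactly when
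$\alpha(1-d)(1-2d)<1$. For $\nu=3/2$ and $d=1/4$, for example, the critical growth
of $u_n$ moves from $n^{1/510}$ to $n^{1/90}$.
\end{remark}

Under Assumption~\ref{asu:rv} and~\eqref{eq:threshold}, we have $u_n\le n$ and
$1/f_{X_0}(u_n)\le u_n^{\nu+1+\delta/2}$ for large $n$, and hence
$v_nf_{X_0}(u_n)\ge n^{\kappa+\delta/2}$. It follows that
\begin{align}
\label{eq:scale}
  n^{1/\rho}\ =\ o\big(v_nf_{X_0}(u_n)\big)
  \qquad\text{for all $\rho<\alpha\beta$ close enough to $\alpha\beta$}\,.
\end{align}
With Theorem~\ref{thm:pointwise} and Markov's inequality, we obtain an extension of
\cite[Corollary~3.3]{SOS26}.

\begin{corollary}
\label{cor:pointwise}
Under Assumptions~\ref{asu:f}--\ref{asu:rv} and~\eqref{eq:threshold},
$\cS_n(B_n)=o_\PP(v_nf_{X_0}(u_n))$ for every sequence of Borel sets
$B_n\subset\RR^T$.
\end{corollary}

\subsection{Uniformity in the threshold}

The passage to a uniform statement, carried out in Appendix~\ref{app:main}, uses a
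single grid. We cut the range of thresholds into $n$ cells, so that
by~\eqref{eq:shell} each cell corresponds to a shell of size $O(1/n)$. By
Proposition~\ref{prop:parts}(ii), the $n$ increments of the smooth part together
cost no more than one set of size~$1$. The martingale part has moments of all
orders, so its maximum over the grid is barely larger than $n^{1/2}$. Monotonicity
takes care of the thresholds between grid points.

\begin{theorem}[Uniform reduction principle]
\label{thm:main}
Suppose that $A\in\cC_T$ and $0<\underline s<\overline s<\infty$.
\begin{enumerate}
  \item Under Assumptions~\ref{asu:f} and~\ref{asu:coef}, for every
  $\rho\in(1,\alpha\beta)$ and uniformly in $u>0$,
  \begin{align*}
    \EE^*\Big[\sup_{s\in[\underline s,\overline s]}|\cS_n(usA)|^\rho\Big]
    \ \lesssim\ n\,.
  \end{align*}
  \item Under Assumptions~\ref{asu:f}--\ref{asu:rv} and~\eqref{eq:threshold},
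  \begin{align*}
    \frac{n^{-d-1/\alpha}}{f_{X_0}(u_n)}\sup_{s\in[\underline s,\overline s]}
    \Bigg|\sum_{t=1}^{n-T+1}\Big(\ind\{\bX_t\in u_nsA\}-\PP[\bX_0\in u_nsA]
    -\bg(u_nsA)^\top\bX_t\Big)\Bigg|
  \end{align*}
  tends to $0$ in outer probability.
\end{enumerate}
\end{theorem}

In view of Remark~\ref{rem:compare}, part~(ii) contains \cite[Theorem~3.4]{SOS26}.

\section{Central limit theory for tail dependence estimators}
\label{sec:clt}

For completeness, we show how the central limit theorems of~\cite{SOS26} follow,
now for all thresholds satisfying~\eqref{eq:threshold}. Like that work, we rely on
two standard facts about linear processes. First,
\begin{align}
\label{eq:linear}
  Z_n\ :=\ v_n^{-1}\sum_{t=1}^nX_t\ \to_d\ Z_\alpha\,,
\end{align}
where $Z_\alpha$ is centered Gaussian if $\nu>2$ and symmetric $\alpha$-stable if
$\nu<2$ \cite[Theorems~4.6 and~4.17]{BFGK13}; the parameters are listed in
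\cite[Theorem~3.1]{SOS26}. Second, there is a tail measure $\mu_T$ such that
\begin{align}
\label{eq:mrv}
  \frac{\PP[\bX_0\in uA]}{\PP[|X_0|>u]}\ \to\ \mu_T(A)
  \qquad\text{as}\ u\to\infty
\end{align}
for all $\mu_T$-continuity sets $A$ bounded away from $0$
\cite[Proposition~5.2.8]{MW24}. With $\pi_n:=\PP[|X_0|>u_n]$, the empirical tail
measure, its mean and the rate of convergence are
\begin{align*}
  \widehat\PP_n(s,A):=\frac1{N\pi_n}\sum_{t=1}^N\ind\{\bX_t\in u_nsA\}\,,\qquad
  \PP_n(s,A):=\frac{\PP[\bX_0\in u_nsA]}{\pi_n}\,,\qquad
  \tau_n:=\frac{nu_n}{v_n}\,.
\end{align*}
The next assumption is Assumption~4 of~\cite{SOS26}. The one after it collects the
hypotheses made there for random thresholds, including Assumptions~5--7.

\begin{assumption}[Deterministic thresholds]
\label{asu:det}
The Borel set $A$ is bounded away from $0$, and $\bg(u_nA)/f_{X_0}(u_n)$ has a
limit $H_A(1)\in\RR^T$.
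\end{assumption}

\begin{assumption}[Random thresholds]
\label{asu:rand}
The function $z\mapsto zf_\varepsilon'(z)$ is integrable, $A\in\cC_T$ is a
$\mu_T$-continuity set, and there are functions $H_A$ and $p_A$ such that, uniformly
for $s$ in a compact neighborhood of $1$,
\begin{align*}
  \frac{\bg(u_nsA)}{f_{X_0}(u_ns)}\ \to\ H_A(s)\,,\qquad
  \frac1{\pi_n}\int_{u_nsA}\bx^\top\nabla f_{\bX_0}(\bx)\,\mathrm d\bx
  \ \to\ s^{-\nu}\Big(\frac\nu2\,p_A(s)-T\mu_T(A)\Big)\,.
\end{align*}
\end{assumption}

\begin{theorem}[Empirical tail measures and extremograms]
\label{thm:clt}
Under Assumptions~\ref{asu:f}--\ref{asu:rv} and~\eqref{eq:threshold}, put
$k:=\lfloor n\PP[X_0>u_n]\rfloor$ and consider one of the following settings.
\begin{enumerate}
  \item $A_0,\ldots,A_h$ satisfy Assumption~\ref{asu:det}, $\widehat s_n:=1$, and
  $c_i:=H_{A_i}(1)^\top\mathbf 1_T$.
  \item $A_0,\ldots,A_h$ satisfy Assumption~\ref{asu:rand},
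  $\widehat s_n:=X_{n-k:n}/u_n$, and $c_i:=H_{A_i}(1)^\top\mathbf 1_T+p_{A_i}(1)$.
\end{enumerate}
Then
\begin{align*}
  \tau_n\big[\widehat\PP_n(\widehat s_n,A_i)-\PP_n(1,A_i)\big]_{i=0,\ldots,h}
  \ \to_d\ \frac\nu2\,Z_\alpha\,[c_i]_{i=0,\ldots,h}\,.
\end{align*}
If moreover the $A_i$ are $\mu_T$-continuity sets and $\mu_T(A_0)>0$, then
\begin{align*}
  \tau_n\Bigg[\frac{\widehat\PP_n(\widehat s_n,A_i)}{\widehat\PP_n(\widehat s_n,A_0)}
  -\frac{\PP_n(1,A_i)}{\PP_n(1,A_0)}\Bigg]_{i=1,\ldots,h}
  \ \to_d\ \frac\nu2\,Z_\alpha
  \Bigg[\frac{\mu_T(A_0)c_i-\mu_T(A_i)c_0}{\mu_T(A_0)^2}\Bigg]_{i=1,\ldots,h}\,.
\end{align*}
The factor $u_n$ in $\tau_n$ may be replaced by the $(1-k/n)$-quantile of $X_0$.
\end{theorem}

This covers Theorems~4.2, 4.8 and~4.10 of~\cite{SOS26}.

\appendix

\section{Multivariate estimates}
\label{app:multi}

Assumptions~\ref{asu:f} and~\ref{asu:coef} are in force in all appendices.

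\begin{lemma}[Size of a shell]
\label{lem:shell}
If $A\in\cC_T$ and $0<u<v<\infty$, then $m(uA\setminus vA)\lesssim\log(v/u)$.
\end{lemma}

\begin{proof}
If two probability densities satisfy $(1+|x|)f_i(x)\le C_i$, $i=1,2$, then
$(1+|x|)(f_1*f_2)(x)\le C_1+C_2$, because $1+|x|\le(1+|x-z|)+(1+|z|)$. Each nonzero
summand of $W_\ell=\eta_\ell+\sum_{i<\ell}a_{\ell-i}\eta_i$ has a density of this
kind. Hence $(1+|x|)f_{W_\ell}(x)\lesssim1$, and
\begin{align*}
  |x|\,f_{W_\ell}(x-y_\ell)\ \le\
  (1+|y_\ell|)(1+|x-y_\ell|)\,f_{W_\ell}(x-y_\ell)\ \lesssim\ 1+|\by|\,.
\end{align*}
By Definition~\ref{def:class},
\[
  \PP[\bW+\by\in uA\setminus vA]\ \lesssim\ (1+|\by|)\sum_{\ell=0}^{T-1}
  \int_{\mathfrak a_\ell u\le|x|\le\mathfrak a_\ell v}\frac{\mathrm dx}{|x|}
  \ =\ 2T(1+|\by|)\log(v/u)\,.\qedhere
\]
\end{proof}

\begin{lemma}[Smoothness of $\phi_B$]
\label{lem:smooth}
For every Borel set $B$, the function $\phi_B$ is continuously differentiable with
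bounded gradient. For all $\by,\bh\in\RR^T$ and $\theta\in[1,2]$,
\begin{enumerate}
  \item $\phi_B(\by)+|\nabla\phi_B(\by)|\ \lesssim\ m(B)(1+|\by|)$,
  \item $|\nabla\phi_B(\by+\bh)-\nabla\phi_B(\by)|\ \lesssim\ m(B)(1+|\by|)\,|\bh|$,
  \item $|\phi_B(\by+\bh)-\phi_B(\by)-\bh^\top\nabla\phi_B(\by)|
  \ \lesssim\ m(B)(1+|\by|)\,|\bh|^\theta$.
\end{enumerate}
Moreover, $\bg(B)$ exists and equals $\EE[\nabla\phi_B(\bY_0)]$.
\end{lemma}

\begin{proof}
Let $F$ be $f_\varepsilon$ or $f'_\varepsilon$. For $z\in\RR$ and $h$ in a fixed
bounded interval,
\begin{align*}
  f_\eta(z+h)\ \lesssim\ f_\eta(z)\,,\qquad |F(z)|\ \lesssim\ f_\eta(z)\,,\qquad
  |F(z+h)-F(z)|\ \lesssim\ |h|\,f_\eta(z)\,.
\end{align*}
For $|h|\ge1$, the third bound follows from the other two. For $|h|<1$, it is
assumed if $F=f'_\varepsilon$ and follows from the mean value theorem if
$F=f_\varepsilon$. In the coordinates $\mathbf z=\bA^{-1}\bx$ we have
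$f_{\bV_0}(\bx)=\prod_\ell f_\varepsilon(z_\ell)$ and
$f_\bW(\bx)=\prod_\ell f_\eta(z_\ell)$. The partial derivatives of $f_{\bV_0}$ are
thus linear combinations of products $\prod_\ell F_\ell(z_\ell)$ with
$F_\ell\in\{f_\varepsilon,f'_\varepsilon\}$. Shifting one factor at a time, we find
for $|\bh|\le1$ that
\begin{align*}
  f_{\bV_0}(\bx)+|\nabla f_{\bV_0}(\bx)|\ \lesssim\ f_\bW(\bx)\,,\qquad
  |\nabla f_{\bV_0}(\bx-\bh)-\nabla f_{\bV_0}(\bx)|\ \lesssim\ |\bh|\,f_\bW(\bx)\,.
\end{align*}
We may therefore differentiate $\phi_B(\by)=\int_Bf_{\bV_0}(\bx-\by)\,\mathrm d\bx$
under the integral, and the gradient is bounded and continuous. Since
$\int_Bf_\bW(\bx-\by)\,\mathrm d\bx\le m(B)(1+|\by|)$, the last display gives~(i),
and also (ii) for $|\bh|\le1$. Integrating (ii) along a segment gives (iii) for
$|\bh|\le1$, as then $|\bh|^2\le|\bh|^\theta$.

For $|\bh|>1$, we bound each term in (ii) and (iii) separately by~(i), and use
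$1+|\by+\bh|\le2(1+|\by|)|\bh|$ and $|\bh|\le|\bh|^\theta$. The last claim follows by
differentiating $\PP[\bX_0+\by\in B]=\EE[\phi_B(\bY_0+\by)]$ under the expectation.
\end{proof}

\section{Proof of Proposition~\ref{prop:parts}}
\label{app:parts}

\subsection{Martingale inequalities}

Martingale differences $D_j\in L^p(\PP)$, $1<p<\infty$, satisfy
\begin{align}
\label{eq:mart}
  \Big\lVert\sum_jD_j\Big\rVert_p\ \le\
  C_p\Big(\sum_j\norm{D_j}_p^{p\land2}\Big)^{1/(p\land2)}\,.
\end{align}
This is the inequality of von Bahr and Esseen~\cite{vBE65} for $p\le2$, and
Burkholder's inequality~\cite{Bur73} followed by Minkowski's for $p>2$. Applied
coordinatewise, it gives, for $q\in(1/\beta,\alpha)$ and $k\ge1$,
\begin{align}
\label{eq:tail}
  \Big\lVert\sum_{i\in I}\ba_i\varepsilon_{t-i}\Big\rVert_q\ \lesssim\
  \Big(\sum_{i\ge k}i^{-\beta q}\Big)^{1/q}\ \lesssim\ k^{1/q-\beta}
  \qquad\text{for all}\ I\subset\{k,k+1,\ldots\}\,.
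\end{align}
In particular, these sums and $\bX_t$ are bounded in $L^r(\PP)$ for each $r<\alpha$.
Taking expectations in Lemma~\ref{lem:smooth}(i) at $\by=\bY_0$, we obtain
\begin{align}
\label{eq:means}
  \PP[\bX_0\in B]+|\bg(B)|\ \lesssim\ m(B)\,.
\end{align}

\begin{lemma}[Summation of martingale difference arrays]
\label{lem:sum}
Let $1<p\le2$ and $1\le b\le p$. For $t,k\ge1$, let $D_{t,k}$ be
$\cF_{t-k}$-measurable with $\EE[D_{t,k}\mid\cF_{t-k-1}]=0$ and
$\norm{D_{t,k}}_p\le c_k$. Then, uniformly in $K\in\NN$,
\begin{align*}
  \Big\lVert\sum_{t=1}^N\sum_{k=1}^KD_{t,k}\Big\rVert_p\ \lesssim\
  n^{1+1/p-1/b}\Big(\sum_{k\ge1}c_k^b\Big)^{1/b}\,.
\end{align*}
\end{lemma}

\begin{proof}
Put $c_k:=0$ for $k\le0$ and group the terms according to $j=t-k$.
By~\eqref{eq:mart}, the left-hand side is at most $C_p$ times the $\ell^p(\ZZ)$ norm
of $j\mapsto\sum_{t=1}^nc_{t-j}$. This sequence is the convolution of
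$\ind_{\{1,\ldots,n\}}$ with $(c_{-k})_k$. Now apply Young's inequality
$\norm{x*y}_{\ell^p}\le\norm{x}_{\ell^a}\norm{y}_{\ell^b}$, where $1/a=1+1/p-1/b$.
\end{proof}

\subsection{Analysis of the martingale part}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:parts}(i)}]
The summand $\xi_t:=\ind\{\bX_t\in B\}-\phi_B(\bY_t)$ is $\cF_{t+T-1}$-measurable and
$\EE[\xi_t\mid\cF_{t-1}]=0$. Sorting $t$ by its residue modulo $T$ therefore writes
$\cM_n(B)$ as a sum of $T$ martingales. We have $|\xi_t|\le1$, and so
$\EE|\xi_t|^r\le\EE|\xi_t|\le2\PP[\bX_0\in B]\lesssim m(B)$ by~\eqref{eq:means}. Both
claims follow from~\eqref{eq:mart}.
\end{proof}

\subsection{Analysis of the smooth part}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:parts}(ii)}]
We drop $B$ from $\phi_B$, $\bg(B)$ and $m(B)$, and fix $q$ with
\begin{align*}
  r\lor\frac\rho\beta\ <\ q\ <\ \alpha\,.
\end{align*}
Write
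\begin{align*}
  \cQ_n(B)\ =\ \sum_{t=1}^NU_t\ -\ \bg^\top\sum_{t=1}^N\bV_t\,,\qquad
  U_t\ :=\ \phi(\bY_t)-\EE[\phi(\bY_t)]-\bg^\top\bY_t\,.
\end{align*}
Since $\sum_t\bV_t=\bA[\sum_t\varepsilon_{t+\ell}]_\ell$, the second term has $L^r$
norm $\lesssim mn^{1/r}$ by~\eqref{eq:mart} and~\eqref{eq:means}. This is small
enough, because $1<\rho\le r$ implies
\begin{align}
\label{eq:exponents}
  \frac1r\ \le\ \frac1\rho\ =\ 1-\frac{\rho-1}\rho\ \le\ 1-\frac{\rho-1}r\,.
\end{align}
Let $P_j:=\EE[\,\cdot\mid\cF_j]-\EE[\,\cdot\mid\cF_{j-1}]$. The variable
$U_t\in L^r(\PP)$ is centered and $\cF_{t-1}$-measurable. By reverse martingale
convergence and Kolmogorov's zero-one law, $\sum_{k=1}^KP_{t-k}U_t\to U_t$ in
$L^r(\PP)$ as $K\to\infty$. It remains to bound $\sum_{t=1}^N\sum_{k=1}^KP_{t-k}U_t$
uniformly in $K$.

\medskip\noindent
\textbf{Error decomposition:}
Fix $t$ and $k\ge1$, and split $\bY_t=\bY^++\bh+\bY^-$ into the independent pieces
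\begin{align*}
  \bY^+:=\sum_{1\le i<k}\ba_i\varepsilon_{t-i}\,,\qquad
  \bh:=\ba_k\varepsilon_{t-k}\,,\qquad
  \bY^-:=\sum_{i>k}\ba_i\varepsilon_{t-i}\,.
\end{align*}
We expand $\phi$ around $\bY^\circ:=\bY^++\bY^-$. With
$\Delta:=\phi(\bY^\circ+\bh)-\phi(\bY^\circ)-\bh^\top\nabla\phi(\bY^\circ)$,
\begin{align*}
  U_t\ =\ \big(\phi(\bY^\circ)-\EE[\phi(\bY_t)]-\bg^\top\bY^\circ\big)
  \ +\ \Delta\ +\ \bh^\top\big(\nabla\phi(\bY^\circ)-\bg\big)\,.
\end{align*}
The first bracket does not involve $\varepsilon_{t-k}$, so $P_{t-k}$ annihilates it.
Put $\psi(\by):=\EE[\nabla\phi(\bY^++\by)]$. The last term has conditional
expectation $\bh^\top(\psi(\bY^-)-\bg)$ given $\cF_{t-k}$, and $0$ given
$\cF_{t-k-1}$. Hence
\begin{align*}
  P_{t-k}U_t\ =\ R^{(1)}_{t,k}+R^{(2)}_{t,k}\,,\qquad
  R^{(1)}_{t,k}\ :=\ P_{t-k}\Delta\,,\qquad
  R^{(2)}_{t,k}\ :=\ \bh^\top\big(\psi(\bY^-)-\bg\big)\,.
\end{align*}
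Each of the two arrays is of the type considered in Lemma~\ref{lem:sum}.

\medskip\noindent
\textbf{Analysis of $R^{(1)}$ in $L^r$:}
We use Lemma~\ref{lem:smooth}(iii) with $\theta=q/r\in(1,2)$, the independence of
$\bY^\circ$ and $\bh$, and~\eqref{eq:tail}:
\begin{align*}
  \big\lVert R^{(1)}_{t,k}\big\rVert_r\ \le\ 2\norm{\Delta}_r\ \lesssim\
  m\,\big(1+\norm{\bY^\circ}_r\big)\norm{\bh}_q^{q/r}\ \lesssim\ m\,k^{-\beta q/r}\,.
\end{align*}
Take $p=r$ and $b=r/\rho$ in Lemma~\ref{lem:sum}. The series
$\sum_kk^{-\beta q/\rho}$ converges by the choice of $q$, so that
\begin{align*}
  \Big\lVert\sum_{t=1}^N\sum_{k=1}^KR^{(1)}_{t,k}\Big\rVert_r
  \ \lesssim\ m\,n^{1-(\rho-1)/r}\,.
\end{align*}

\noindent
\textbf{Analysis of $R^{(2)}$ in $L^q$:}
By Lemma~\ref{lem:smooth}(ii) and~\eqref{eq:tail}, we have
$|\psi(\by)-\psi(\mathbf 0)|\lesssim m\,\EE[1+|\bY^+|]\,|\by|\lesssim m|\by|$. As
$\bg=\EE[\psi(\bh+\bY^-)]$, comparing both $\psi(\bY^-)$ and $\bg$ with
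$\psi(\mathbf 0)$ gives
\begin{align*}
  |\psi(\bY^-)-\bg|\ \lesssim\ m\,\big(|\bY^-|+\EE|\bh+\bY^-|\big)\,.
\end{align*}
By the independence of $\bh$ and $\bY^-$ and by~\eqref{eq:tail},
\begin{align*}
  \big\lVert R^{(2)}_{t,k}\big\rVert_q\ \lesssim\ m\,k^{-\beta}\,k^{1/q-\beta}
  \ =\ m\,k^{-(2\beta-1/q)}\,.
\end{align*}
Take $p=q$ and $1/b=1+1/q-1/\rho$ in Lemma~\ref{lem:sum}. Here $1\le b\le q$ since
$1<\rho<q$. The series converges, because $1/q<\beta/\rho$ and $2\beta>1$ give
\begin{align*}
  2\beta-\frac2q\ >\ 2\beta\Big(1-\frac1\rho\Big)\ >\ 1-\frac1\rho\,,
  \qquad\text{that is,}\qquad 2\beta-\frac1q\ >\ \frac1b\,.
\end{align*}
Therefore
\begin{align*}
  \Big\lVert\sum_{t=1}^N\sum_{k=1}^KR^{(2)}_{t,k}\Big\rVert_q\ \lesssim\ m\,n^{1/\rho}\,.
\end{align*}
Since $r<q$, the claim follows from~\eqref{eq:exponents}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

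\begin{proof}[\textbf{Proof of (i)}]
Put $s_i:=\underline s\,(\overline s/\underline s)^{i/n}$ and $B_i:=us_iA$ for
$0\le i\le n$. The sets $B_i$ decrease, and by Lemma~\ref{lem:shell} the shells
$\Gamma_i:=B_{i-1}\setminus B_i$ satisfy $m(\Gamma_i)\lesssim1/n$.

\medskip\noindent
\textbf{Reduction to the grid:}
If $B$ is a Borel subset of some $\Gamma_i$, then dropping the indicators and
using~\eqref{eq:means} gives
\begin{align*}
  \cS_n(B)\ \ge\ -E_n\,,\qquad E_n\ :=\ \frac Cn\sum_{t=1}^N(1+|\bX_t|)\,,
\end{align*}
for a suitable constant $C$. Clearly $\norm{E_n}_\rho\lesssim1$. For
$s\in[s_{i-1},s_i]$, we apply this to $usA\setminus B_i$ and to
$B_{i-1}\setminus usA$. By additivity,
$\cS_n(B_i)-E_n\le\cS_n(usA)\le\cS_n(B_{i-1})+E_n$, and so
\begin{align*}
  \sup_{s\in[\underline s,\overline s]}|\cS_n(usA)|\ \le\
  \max_{0\le i\le n}|\cQ_n(B_i)|\ +\ \max_{0\le i\le n}|\cM_n(B_i)|\ +\ E_n\,.
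\end{align*}
The right-hand side is measurable. We show that both maxima have $L^\rho$ norm
$\lesssim n^{1/\rho}$.

\medskip\noindent
\textbf{The smooth part:}
By additivity and Proposition~\ref{prop:parts}(ii) with $r=\rho$,
\begin{align*}
  \Big\lVert\max_i|\cQ_n(B_i)|\Big\rVert_\rho\ \le\
  \norm{\cQ_n(B_0)}_\rho+\sum_{i=1}^n\norm{\cQ_n(\Gamma_i)}_\rho\ \lesssim\
  \Big(1+\sum_{i=1}^nm(\Gamma_i)\Big)n^{1/\rho}\ \lesssim\ n^{1/\rho}\,.
\end{align*}

\noindent
\textbf{The martingale part:}
As $1<\rho<2$, we can define $p\in(2,\infty)$ by $1/p+1/2=1/\rho$. By
Proposition~\ref{prop:parts}(i),
\[
  \Big\lVert\max_i|\cM_n(B_i)|\Big\rVert_\rho\ \le\
  \Big(\sum_{i=0}^n\EE|\cM_n(B_i)|^p\Big)^{1/p}\ \lesssim\
  n^{1/p+1/2}\ =\ n^{1/\rho}\,.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of (ii)}]
Apply (i) with $u=u_n$ and $\rho$ as in~\eqref{eq:scale}, and use Markov's inequality.
\end{proof}

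\section{Proof of the result in Section~\ref{sec:clt}}
\label{app:clt}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:clt}}]
We write $f:=f_{X_0}$. Karamata's theorem and the local uniformity of regular
variation \cite[Sections~1.2 and~1.5]{BGT87} will be used repeatedly. We first show that
\begin{align}
\label{eq:expansion}
  \tau_n\big(\widehat\PP_n(\widehat s_n,A_i)-\PP_n(1,A_i)\big)
  \ =\ \frac\nu2\,c_i\,Z_n+o_\PP(1)\,.
\end{align}
Let $A=A_i$. By the symmetry of $X_0$, we have $u_nf(u_n)/\pi_n\to\nu/2$. Each
coordinate of $\sum_{t=1}^N\bX_t$ differs from $\sum_{t=1}^nX_t$ by $T-1$ terms. The
definition of $\cS_n$ thus gives
\begin{align}
\label{eq:basic}
  \tau_n\big(\widehat\PP_n(s,A)-\PP_n(s,A)\big)\ =\ \Big(\frac\nu2+o(1)\Big)
  \bigg(\frac{\bg(u_nsA)^\top}{f(u_n)}\big(Z_n\mathbf 1_T+o_\PP(1)\big)
  +\frac{\cS_n(u_nsA)}{v_nf(u_n)}\bigg)\,,
\end{align}
where the $o(1)$ and $o_\PP(1)$ terms do not depend on $s$. In setting~(i),
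\eqref{eq:expansion} follows from this and Corollary~\ref{cor:pointwise}. Setting~(ii)
requires two more steps.

\medskip\noindent
\textbf{The sample quantile:}
We use the classical inversion argument, compare~\cite{Gho71}. Let $L_n(z)$ be the
number of $t\in\{1,\ldots,n\}$ with $X_t>u_n(1+z/\tau_n)$, and note that
$\tau_n\to\infty$. Apply Theorem~\ref{thm:main}(ii) with $T=1$ and the set
$(1,\infty)$, for which $\bg((x,\infty))=f(x)$. Uniformly for $z$ in bounded sets,
\begin{align*}
  L_n(z)\ &=\ n\PP[X_0>u_n+zv_n/n]+v_nf(u_n)\big(Z_n+o_\PP(1)\big)\\
  &=\ k+v_nf(u_n)\big(Z_n-z+o_\PP(1)\big)\,.
\end{align*}
The second step uses the mean value theorem, and the fact that $v_nf(u_n)\to\infty$
by~\eqref{eq:scale}, which absorbs the rounding in $k$. Now
$\tau_n(\widehat s_n-1)\le z$ holds if and only if $L_n(z)\le k$. Since $(Z_n)$ is
tight, we may insert $z=Z_n\pm\zeta$ for any $\zeta>0$, and obtain
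\begin{align}
\label{eq:quantile}
  \tau_n(\widehat s_n-1)\ =\ Z_n+o_\PP(1)\,.
\end{align}

\noindent
\textbf{The centering:}
Since $f'_\varepsilon(z)$, $zf_\varepsilon(z)$ and $zf'_\varepsilon(z)$ are
integrable, the product form of $f_{\bV_0}$ shows that
$(1+|\bx|)|\nabla f_{\bV_0}(\bx)|$ is integrable. As $\EE|\bY_0|<\infty$, the same
holds for the continuously differentiable density
$f_{\bX_0}(\bx)=\EE[f_{\bV_0}(\bx-\bY_0)]$. Hence
$\Psi(\bx):=Tf_{\bX_0}(\bx)+\bx^\top\nabla f_{\bX_0}(\bx)$ is integrable. Integrating
the identity $\partial_s(s^Tf_{\bX_0}(s\bx))=s^{T-1}\Psi(s\bx)$ over $s$ and over
$\bx\in u_nA$, we get from Fubini's theorem that
\begin{align*}
  \PP_n(s',A)-\PP_n(1,A)\ =\ \int_1^{s'}J_n(s)\,\frac{\mathrm ds}s\,,\qquad
  J_n(s)\ :=\ \frac1{\pi_n}\int_{u_nsA}\Psi(\bx)\,\mathrm d\bx\,.
\end{align*}
By Assumption~\ref{asu:rand} and~\eqref{eq:mrv}, $J_n(s)\to\frac\nu2s^{-\nu}p_A(s)$
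uniformly near $1$. Each $J_n$ is continuous, by Definition~\ref{def:class} and
dominated convergence, so $p_A$ is continuous near $1$. With~\eqref{eq:quantile},
\begin{align}
\label{eq:centering}
  \tau_n\big(\PP_n(\widehat s_n,A)-\PP_n(1,A)\big)\ =\ \frac\nu2\,p_A(1)\,Z_n+o_\PP(1)\,.
\end{align}

\noindent
\textbf{Conclusion:}
The map $s\mapsto\bg(u_nsA)$ is continuous by~\eqref{eq:shell} and~\eqref{eq:means}.
Hence $H_A$ is continuous near $1$, and
$\bg(u_n\widehat s_nA)/f(u_n)\to_\PP H_A(1)$. Evaluating~\eqref{eq:basic} at
$s=\widehat s_n$, using Theorem~\ref{thm:main}(ii) and adding~\eqref{eq:centering}
proves~\eqref{eq:expansion} in setting~(ii).

The first limit in the theorem follows from~\eqref{eq:expansion}
and~\eqref{eq:linear}. The second follows from the first, from~\eqref{eq:mrv} and
from the identity
\begin{align*}
  \frac{\widehat x}{\widehat y}-\frac xy\ =\
  \frac{y(\widehat x-x)-x(\widehat y-y)}{y\,\widehat y}\,.
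\end{align*}
Finally, $n\PP[X_0>u_n]\sim\tau_nv_nf(u_n)/\nu\to\infty$. Thus
$k/n\sim\PP[X_0>u_n]$, and by regular variation the $(1-k/n)$-quantile of $X_0$ is
asymptotically equivalent to $u_n$.
\end{proof}

\end{document}
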